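# Exponential bounds for random walks on hyperbolic spaces without pivotal times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved that a non-elementary random walk on a Gromov-hyperbolic space satisfies exponential lower deviation bounds up to its escape rate, with no moment condition. We give a short proof in the same generality. The construction of pivotal times is replaced by a greedy selection of steps, a telescoping sum and a union bound.

## 1. Introduction

Let $(X,d)$ be a metric space with basepoint $o$ and Gromov product $(x,y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$. We assume that $X$ is $\delta$-hyperbolic:

$$(x,z)_w\ge\min\{(x,y)_w,(y,z)_w\}-\delta\qquad\text{for all }x,y,z,w.\tag{H}$$

It need not be geodesic, proper or separable. For $\xi$ in the Gromov boundary $\partial X$, put $(x,\xi)_o=\inf_{z_k\to\xi}\liminf_k(x,z_k)_o$. For an isometry $g$, put $|g|=d(o,go)$.

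Let $\mu$ be a countably supported probability measure on the isometry group of $X$. We assume it is *non-elementary*: the semigroup generated by its support contains two loxodromic elements with disjoint pairs of fixed points. Let $g_1,g_2,\dots$ be independent with law $\mu$, and let $Z_n=g_1\cdots g_n$. The escape rate is

$$\ell=\lim_n\frac{\mathbb E|Z_n|}{n}=\inf_{n\ge1}\frac{\mathbb E|Z_n|}{n}\in[0,\infty].$$

If $\mathbb E|g_1|=\infty$, then every term is infinite, by independence and $|Z_n|\ge|g_1|-|g_2\cdots g_n|$.

**Theorem** (Gouëzel [G, Theorems 1.1–1.3]). *We have $\ell>0$, and $Z_no$ converges almost surely to a point $Z_\infty\in\partial X$. For every $r<\ell$ there is $\kappa>0$ such that:*

**(a)** *$\mathbb P(|Z_n|\le rn)\le e^{-\kappa n}$ for all $n$.*

**(b)** *$\mathbb P((Z_no,Z_\infty)_o\le rn)\le e^{-\kappa n}$ for all $n$ at which this probability is not $1$. This includes all $n$ with $n(\ell-r)>\delta$.*

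Theorem 1.1 of [G] follows from (a) by taking $r>0$ and replacing $\kappa$ by $\min(\kappa,r)$. In [G], (b) is stated for all $n$. With the above definition of $(x,\xi)_o$, which is the one used there, finitely many exceptions must be allowed; Section 7 gives an example.

### Previous work

Maher and Tiozzo [MT] proved boundary convergence and positive speed in separable geodesic hyperbolic spaces. For bounded support they obtained exponential decay in (a) for some $r>0$. Sunderland [S] extended this to measures with an exponential moment. Under that assumption, Boulanger, Mathieu, Sert and Sisto [BMSS] reached every $r<\ell$.

Gouëzel [G] removed all moment assumptions using *pivotal times*. He maintains a list of times that grows as the walk advances and shrinks when it backtracks. He bounds the backtracking by resampling steps within equivalence classes of trajectories. A second, refined construction reaches the rate $\ell$, with separate arguments for finite and infinite first moment.

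All proofs I know at this generality use pivotal times. Choi adapted the method to contracting elements [C1] and circle homeomorphisms [C2], and Péneau to matrix products [P]. The recent quantitative bounds of Fujiwara and Tanaka [FT] also rest on it.

### What is new

The contribution is the proof, and chiefly Proposition 2. We run once through the steps of the walk, carrying a marker. When a long step points away from the marker and towards the final position, we move the marker to the end of that step. Each move brings the marker closer to the final position, so the lengths of these steps essentially add up.

A step is likely to point towards the final position, given the *future*. It is likely to point away from any specified earlier position, given the *past*. A union bound combines these two facts.

No selection is ever undone. There is no backtracking analysis or resampling, and there are no chains or shadows. One application of Proposition 2 gives boundary convergence and both exponential bounds, for finite and infinite $\ell$ alike. Its two inputs, Lemmas 3 and 4, are qualitative and are proved here.

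We use Birkhoff's ergodic theorem and the following basic facts [DSU, Chapters 3 and 6]. Isometries act on $\partial X$ and preserve convergence. A loxodromic isometry $v$ has exactly two fixed points $v^\pm\in\partial X$, and $v^{\pm t}x\to v^\pm$ as $t\to\infty$ for each $x\in X$. Its nonzero powers are loxodromic with the same fixed points.

## 2. Four points

The definition and the triangle inequality give

$$(x,y)_z+(z,y)_x=d(x,z),\qquad 0\le(x,y)_z\le d(x,z),\qquad (x,y)_z\le(x,y)_w+d(z,w).$$

We use these freely. The following classical lemma concerns a long step from $p$ to $q$ that points away from $z$ and towards $w$.

**Lemma 1.** *Suppose that $(z,q)_p\le K$, $(p,w)_q\le K$ and $d(p,q)>C:=4K+2\delta$. Then $(z,w)_p\le K+\delta$, and*

$$d(z,w)-d(q,w)\ge d(p,q)-C.$$

*Proof.* We have $(w,q)_p=d(p,q)-(p,w)_q>K+\delta$. By (H), $\min\{(z,w)_p,(w,q)_p\}\le K+\delta$, so $(z,w)_p\le K+\delta$. Therefore

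$$d(z,w)\ge d(p,w)-2K-2\delta\ge d(p,q)+d(q,w)-4K-2\delta.\qquad\blacksquare$$

## 3. The key estimate

**Proposition 2.** *Let $K\ge0$, $C=4K+2\delta$, $D>0$ and $0<\eta<\frac12$. Let $\gamma_1,\gamma_2,\dots$ be i.i.d. isometries with a countably supported law such that, for all $x\in X$,*

$$\mathbb P((x,\gamma_1o)_o>K)\le\eta,\qquad\mathbb P((x,\gamma_1^{-1}o)_o>K)\le\eta,\qquad\mathbb P(|\gamma_1|<D+C)\le\eta.$$

*Put $W_n=\gamma_1\cdots\gamma_n$. Then for all $y,y'\in X$, $0<\varepsilon<1$ and $n\ge1$,*

$$\mathbb P\big((W_ny,W_ny')_o<(1-\varepsilon)Dn-\delta\big)\le\big(3(2\eta)^{\varepsilon/2}\big)^n.$$

*Proof.* Put $x_i=W_io$, $w=W_ny$ and $w'=W_ny'$. Start with a marker $z$ at $x_0=o$. For $i=1,\dots,n$ in turn, put $i$ in one of three sets:

- If $(x_{i-1},w)_{x_i}>K$ or $(x_{i-1},w')_{x_i}>K$, put $i$ in $B$.
- Otherwise, if $(z,x_i)_{x_{i-1}}>K$ or $|\gamma_i|<D+C$, put $i$ in $R$.
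- Otherwise, put $i$ in $A$ and move the marker to $x_i$.

By Lemma 1, each move decreases the distance from the marker to $w$ by at least $D$. So its final position $z$ satisfies

$$(z,w)_o\ge d(o,w)-d(z,w)\ge D\cdot\#A.$$

The same holds for $w'$, and (H) gives $(w,w')_o\ge D\cdot\#A-\delta$. It remains to bound the probability that $\#A<(1-\varepsilon)n$.

Fix a deterministic partition $(A_0,B_0,R_0)$ of $\{1,\dots,n\}$, and let $E$ be the event $(A,B,R)=(A_0,B_0,R_0)$. We bound $\mathbb P(E)$ in two ways.

*Backwards in time.* We have

$$(x_{i-1},w)_{x_i}=(\gamma_i^{-1}o,\ \gamma_{i+1}\cdots\gamma_ny)_o,$$

and likewise for $w'$. So the event $\{i\in B\}$ depends only on $\gamma_i,\dots,\gamma_n$, and has probability at most $2\eta$ given $\gamma_{i+1},\dots,\gamma_n$. Revealing the steps from last to first gives

$$\mathbb P(E)\le\mathbb P(B_0\subseteq B)\le(2\eta)^{\#B_0}.$$

*Forwards in time.* Let $a(i)$ be the largest element of $A_0\cup\{0\}$ smaller than $i$. This index is deterministic. Define

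$$F_i=\{(x_{a(i)},x_i)_{x_{i-1}}>K\ \text{ or }\ |\gamma_i|<D+C\}.$$

The Gromov product here equals $(W_{i-1}^{-1}x_{a(i)},\gamma_io)_o$. So $F_i$ depends only on $\gamma_1,\dots,\gamma_i$, and has probability at most $2\eta$ given $\gamma_1,\dots,\gamma_{i-1}$. On $E$, the marker is at $x_{a(i)}$ when $i$ is examined, so $F_i$ occurs for each $i\in R_0$. Revealing the steps from first to last gives

$$\mathbb P(E)\le\mathbb P\Big(\bigcap_{i\in R_0}F_i\Big)\le(2\eta)^{\#R_0}.$$

If $\#A_0<(1-\varepsilon)n$, then $B_0$ or $R_0$ has at least $\varepsilon n/2$ elements, so $\mathbb P(E)\le(2\eta)^{\varepsilon n/2}$. There are at most $3^n$ such partitions. $\blacksquare$

The next two sections check the hypotheses when each $\gamma_i$ is a long block of steps of the walk.

## 4. No direction is likely

**Lemma 3.** *For every $\eta>0$ there is $K\ge0$ such that, for all $x\in X$,*

$$\mathbb P\Big(\sup_{n\ge0}\,(x,Z_no)_o>K\Big)\le\eta,$$

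*and the same holds for the reflected walk, whose steps have the law of $g_1^{-1}$.*

Step 1 below builds a Schottky set in the sense of [BMSS]. The splitting of the measure in Step 2 is also used in [BMSS] and [G]. Step 3 follows the proof of Ottaviani's maximal inequality.

*Proof.* The reflected walk is also non-elementary, so it suffices to treat $Z_n$.

*Step 1: ping-pong.* Let $u,v$ be the two loxodromic elements given by non-elementarity. Fix $m\ge2$ and put

$$s_j=u^jv^tu^{m-j},\qquad 1\le j\le m.$$

As $t\to\infty$, we have $s_jo\to u^jv^+$ and $s_j^{-1}o\to u^{j-m}v^-$. In each of these two families the $m$ limits are distinct, because no nonzero power of $u$ fixes $v^+$ or $v^-$. Sequences with distinct limits have bounded Gromov products. So there is $K_0$, independent of $t$, with

$$(s_io,s_jo)_o\le K_0-\delta,\qquad(s_i^{-1}o,s_j^{-1}o)_o\le K_0-\delta\qquad(i\ne j).$$

Fix $t$ so large that all $|s_j|>4K_0+2\delta$.

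Let $x,y\in X$. By (H), at most one $j$ has $(x,s_jo)_o>K_0$, and at most one has $(s_j^{-1}o,y)_o>K_0$. For every other $j$, Lemma 1 applies to $(z,p,q,w)=(x,o,s_jo,s_jy)$. Thus

$$(x,s_jy)_o\le K_0+\delta\quad\text{for all but at most two }j.\tag{1}$$

*Step 2: a fixed time.* Put

$$f(n,K)=\sup_{x,y\in X}\mathbb P((x,Z_ny)_o>K).$$

This is nonincreasing in $K$. It is also nonincreasing in $n$: condition on the last step and absorb it into $y$. Let $f_\infty$ be its limit as $n,K\to\infty$.

Each $s_j$ is a product of $m$ copies of $u$ and $t$ copies of $v$, so all lie in the support of one convolution power $\mu^{*N}$. Write $\mu^{*N}=\alpha\sigma+(1-\alpha)\nu$, where $0<\alpha<1$, $\sigma$ is the law of $s_j$ for uniform $j$, and $\nu$ is a probability measure.

The law of $Z_{N+n}$ is that of $hZ_n$, with $h\sim\mu^{*N}$ independent of $Z_n$. For $h\sim\sigma$ we use (1), conditionally on $Z_n$. For $h\sim\nu$ we condition on $h$ and use $(x,hZ_ny)_o\le(h^{-1}x,Z_ny)_o+|h|$. For $K\ge K_0+\delta$ this gives

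$$f(N+n,2K)\le\frac{2\alpha}{m}+(1-\alpha)\big(f(n,K)+\nu\{h:|h|>K\}\big).$$

Letting $n,K\to\infty$ yields $f_\infty\le2/m$. Since $m$ is arbitrary, $f_\infty=0$.

Hence for each $\theta\in(0,1)$ there is $K$ such that

$$\mathbb P((x,Z_no)_o>K)\le\theta\quad\text{for all }x\in X\tag{2}$$

and all large $n$. Since $(x,Z_no)_o\le|Z_n|$, we can increase $K$ so that (2) holds for all $n\ge0$.

*Step 3: all times.* Fix $x$, and let $\tau$ be the first $k$ with $(x,Z_ko)_o>2K+\delta$. Let $k\le n$, and condition on values of $g_1,\dots,g_k$ for which $\tau=k$. By (2), with probability at least $1-\theta$,

$$(o,Z_no)_{Z_ko}=(Z_k^{-1}o,\ g_{k+1}\cdots g_no)_o\le K.$$

In that case $(Z_ko,Z_no)_o\ge|Z_k|-K>K+\delta$, so (H) gives $(x,Z_no)_o>K$. Summing over $k\le n$ and using (2) again, we get $(1-\theta)\mathbb P(\tau\le n)\le\theta$. So $\mathbb P(\tau<\infty)\le\theta/(1-\theta)$, which is at most $\eta$ for small $\theta$. $\blacksquare$

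## 5. Long blocks move far

The next argument uses Birkhoff's theorem as in the Kesten–Spitzer–Whitman theorem on the range of a random walk.

**Lemma 4.** *We have $\ell>0$. For every $r<\ell$ there is $N\ge1$ such that $\liminf_n|Z_{nN}|/(nN)>r$ almost surely.*

*Proof.* Fix $0<\eta<\frac12$, take $K$ from Lemma 3, and put $C=4K+2\delta$. Let $N\ge1$ be arbitrary. Extend $(g_i)$ to an i.i.d. sequence indexed by $\mathbb Z$, and put $\gamma_i=g_{(i-1)N+1}\cdots g_{iN}$. Call $i$ a *cut time* if, for all $k\ge0$,

$$(\gamma_io,\ \gamma_{i-1}^{-1}\cdots\gamma_{i-k}^{-1}o)_o\le K\quad\text{and}\quad(\gamma_i^{-1}o,\ \gamma_{i+1}\cdots\gamma_{i+k}o)_o\le K.$$

By Lemma 3, this has probability at least $1-2\eta$ given $\gamma_i$. Put

$$Y_i=(|\gamma_i|-C)^+\,\mathbf 1\{i\text{ is a cut time}\}.$$

The sequence $(Y_i)$ is stationary and ergodic, being a factor of an i.i.d. sequence, and

$$\mathbb EY_1\ge(1-2\eta)\,\mathbb E(|Z_N|-C)^+\ge(1-2\eta)(N\ell-C).\tag{3}$$

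Write $x_i=Z_{iN}o$. If $0\le j<i\le n$ and $Y_i>0$, then Lemma 1 applies to $(z,p,q,w)=(x_j,x_{i-1},x_i,x_n)$ and gives

$$d(x_j,x_n)-d(x_i,x_n)\ge Y_i.$$

Sum this over the indices $i\in[1,n]$ with $Y_i>0$, taking for $j$ the previous such index, or $0$ for the first. The sum telescopes:

$$|Z_{nN}|\ge Y_1+\dots+Y_n.\tag{4}$$

Taking expectations gives $\ell\ge\mathbb EY_1/N$. The constant $C$ does not depend on $N$, and a loxodromic element has unbounded orbits. So $\mathbb P(|Z_N|>C)>0$ for some $N$, and the first inequality in (3) shows that $\ell>0$.

Given $r<\ell$, choose $\eta$ and then $N$ so that $(1-2\eta)(\ell-C/N)>r$. Birkhoff's theorem gives $(Y_1+\dots+Y_n)/n\to\mathbb EY_1$ almost surely. Since $Y_i\ge0$, this holds even if the mean is infinite. Now apply (3) and (4). $\blacksquare$

## 6. Convergence and the exponential bounds

Since $\ell>0$, it suffices in this section to consider $0<r<\ell$. Choose, in this order:

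1. $r'\in(r,\ell)$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)r'>r$;
2. $\eta\in(0,\frac12)$ with $3(2\eta)^{\varepsilon/2}\le e^{-1}$;
3. $K$ from Lemma 3, and $C=4K+2\delta$;
4. $L\ge1$ with $\mathbb P(|Z_L|<r'L+C)\le\eta$, which exists by Lemma 4.

The inverse $Z_L^{-1}$ has the law of the reflected walk at time $L$. So Proposition 2 applies to the blocks $\gamma_i=g_{(i-1)L+1}\cdots g_{iL}$, with $D=r'L$.

Let $m\ge n\ge L$ and $k=\lfloor n/L\rfloor$. Condition on the steps after time $kL$, and apply the proposition to the first $k$ blocks, with

$$y=g_{kL+1}\cdots g_no,\qquad y'=g_{kL+1}\cdots g_mo.$$

For $n$ at least some $n_0$, we have $(1-\varepsilon)r'Lk-\delta\ge rn+2\delta+1$. Hence

$$\mathbb P\big((Z_no,Z_mo)_o<rn+2\delta+1\big)\le e^{1-n/L}\qquad(m\ge n\ge n_0).\tag{5}$$

Put $G_n=\inf_{i,j\ge n}(Z_io,Z_jo)_o$. If $(Z_io,Z_mo)_o\ge ri+2\delta+1$ for all $i\in[n,m]$, then (H) gives $(Z_io,Z_jo)_o\ge rn+\delta+1$ for all $i,j\in[n,m]$. Summing (5) over $i$ and letting $m\to\infty$, we obtain

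$$\mathbb P(G_n<rn+\delta+1)\le\sum_{i\ge n}e^{1-i/L}=O(e^{-n/L}).\tag{6}$$

The sequence $G_n$ is nondecreasing, so by (6) it tends to infinity almost surely. By definition, this means that $Z_no$ converges to a point $Z_\infty\in\partial X$.

If $x_m\to\xi$ and $z_k\to\xi$, then (H) gives $(x,z_k)_o\ge(x,x_m)_o-\delta$ for all large $k,m$. Consequently

$$(Z_no,Z_\infty)_o\ge b_n-\delta,\qquad\text{where }b_n:=\limsup_m\,(Z_no,Z_mo)_o\ge G_n.\tag{7}$$

Also $|Z_n|\ge G_n$. Thus (6) proves both (a) and (b) for all large $n$, with $\kappa=1/(2L)$.

## 7. Small values of $n$

Let $r<\ell$. The case $n=0$ is trivial. By decreasing $\kappa$, we can cover each of the finitely many remaining $n\ge1$ at which the probability in question is less than $1$. In (a) this is always so, because $\mathbb E|Z_n|\ge n\ell>rn$.

For (b), we must check that it is so when $n(\ell-r)>\delta$. By (7), it is enough to show that $\mathbb Eb_n\ge n\ell$.

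Suppose $\ell<\infty$, and put $a_m=\mathbb E|Z_m|$. We have $a_n\ge n\ell$ and $\limsup_m(a_m-a_{m-n})\ge\lim_k a_{kn}/k=n\ell$. Since $(Z_no,Z_mo)_o\le|Z_n|$, the reverse Fatou lemma gives

$$\mathbb Eb_n\ge\limsup_m\tfrac12(a_n+a_m-a_{m-n})\ge n\ell.$$

Suppose $\ell=\infty$, and take $K$ from Lemma 3 with $\eta=\frac12$. We have

$$(Z_no,Z_mo)_o=|Z_n|-(Z_n^{-1}o,\ g_{n+1}\cdots g_mo)_o.$$

So $b_n\ge|Z_n|-K$ with probability at least $\frac12$ given $Z_n$. As $b_n\ge0$, it follows that $\mathbb Eb_n=\infty$. This completes the proof of the Theorem. $\blacksquare$

**Remark (the exceptions in (b) are necessary).** Let $X$ be the free group on $a,b$, with $o$ the identity and word metric $\rho$. Give it the invariant metric $d=\lceil2\rho/3\rceil$. This is hyperbolic, since it is within $1$ of a tree metric. Let $\mu$ be uniform on $\{a,b\}$.

Then $\ell=\frac23$, while $(Z_1o,Z_{3k}o)_o=\frac12$ for all $k\ge1$. So the probability in (b) equals $1$ for $r=\frac12$ and $n=1$.

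This is only an effect of the convention at infinity. If $(x,\xi)_o$ is defined with a supremum over sequences in place of the infimum, then $(Z_no,Z_\infty)_o\ge b_n$, and our proof gives (b) for every $n$.
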